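\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\B}{Bar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator{\cd}{cd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

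\begin{document}
\title[The motivic Galois correspondence]{The motivic Galois correspondence\\ for finitely generated Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski conjectured that Artin--Tate motives with finite coefficients over a field form the derived category of an exact category of filtered Galois modules. We prove this for every field whose absolute Galois group is finitely generated, with no bound on the cohomological dimension. We also prove it for iterated Laurent series fields over finite fields, local fields, and global fields without real places. Our method is to regard Galois cohomology as an algebra in Mackey functors and to bound the connectivity of its bar construction, using modular fixed points and a change of rings argument. The passage to all finitely generated Galois groups uses Pstr\k{a}gowski's proof of the Elementary Type Conjecture.
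\end{abstract}

\maketitle

\section{Introduction}

Heller and Ormsby \cite{HO16,HO18} lifted the Galois correspondence to a functor from equivariant spectra to motivic spectra. Building on a theorem of Levine \cite{Lev}, they showed that it is full and faithful over real closed fields, which are the fields with nontrivial finite absolute Galois group. The larger question is how much of the motivic category over a field $K$ can be built from its absolute Galois group $G_K$ and its cyclotomic character. Burklund--Hahn--Senger \cite[Question 1.2]{BHS} ask for such a description of all completed Artin--Tate spectra, and give one over $\mathbb{R}$. Bachmann--Burklund--Xu \cite{BBX} give one in small cohomological dimension.

For modules over motivic cohomology with coefficients in $\Lambda=\Z/m$ there is a precise conjecture. It is due to Positselski \cite{Pos11} and goes back to a question of Beilinson \cite[5.10.D]{Bei}. Fix a Galois extension $M/K$. Let $\FF_{M/K}$ be the category of finite discrete $G_K$-modules over $\Lambda$ with a finite decreasing filtration whose $i$-th quotient is a sum of modules $\Lambda[G_K/G_L]\otimes\mu_m^{\otimes i}$, where $L/K$ is finite and $L\subseteq M$. A sequence in $\FF_{M/K}$ is declared exact if it is split exact on every quotient. The Galois correspondence extends to a functor
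$$
c^*_{M/K}:D^b(\FF_{M/K})\to \DM(K;\Lambda)
$$
which sends $\Lambda[G_K/G_L]\otimes\mu_m^{\otimes i}$, placed in filtration $i$, to the $i$-th Tate twist of the motive of $\Spec L$. The main conjecture of \cite{Pos11} says that this functor is full and faithful.

Positselski established cases of the conjecture over finite, local and global fields \cite{Pos11,Pos14}. The real closed case underlies the work of Balmer--Gallauer \cite{BG22}. For $M=K$ and $m$ prime, with $\mu_m\subseteq K$, the conjecture says that Galois cohomology is a Koszul algebra. Min\'a\v{c}--Pasini--Quadrelli--T\^an \cite{MPQT} proved this for Galois groups of elementary type, and so by \cite{Pst} it holds whenever $K$ has finitely many $m$-th power classes. That case contains no nontrivial Artin motives. For general $M$ one must also control all restrictions and transfers between intermediate fields, and the ring which records them is not flat over its degree zero part. The purpose of this paper is to treat general $M$.

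\begin{theorem}\label{thm:main}
Let $K$ be a field whose absolute Galois group is topologically finitely generated, and let $m$ be invertible in $K$. Then
$$
c^*_{K^{\mathrm{sep}}/K}:D^b(\FF_{K^{\mathrm{sep}}/K})\to \DM(K;\Z/m)
$$
is a full and faithful embedding, with image the triangulated category generated by the Artin--Tate motives.

More generally, let $K$ be any field in which $m$ is invertible, and let $M/K$ be a Galois extension containing $\mu_\ell$ for each prime $\ell\mid m$. If $L^\times/L^{\times m}$ is finite for every finite subextension $L$, then $c^*_{M/K}$ is full and faithful.
\end{theorem}

The main tool is a Koszul property for Galois cohomology viewed as a Mackey functor. For a pro-$\ell$ group $G$ with a finite quotient $\Gamma$, the cohomology rings of the preimages of the subgroups of $\Gamma$ form a graded algebra $h(G,\Gamma)$ in the derived category of cohomological Mackey functors. We call $G$ \emph{equivariantly Koszul} if the bar construction of $h(G,\Gamma)$ is connective for every $\Gamma$. The following statement requires no finiteness hypothesis.

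\begin{theorem}\label{thm:koszul}
Let $G$ be the maximal pro-$\ell$ Galois group of a field containing a primitive $\ell$-th root of unity. Then $G$ is equivariantly Koszul in each of the following cases.
\begin{enumerate}[(i)]
\item $\cd G\le 2$, and $H^*(U,\F_\ell)$ is a Koszul algebra for every open normal $U\le G$.
\item $G=C_2$.
\item $G=\Z_\ell(1)\rtimes G_1$, with $G_1$ equivariantly Koszul.
\item $G=G_1*G_2$ is a free pro-$\ell$ product of equivariantly Koszul groups.
\end{enumerate}
\end{theorem}

The induction on elementary type follows \cite{MPQT}, and the idea of a Koszul condition over a non-flat base comes from \cite{Pos11}. What is new is that the bar construction is formed with the derived tensor product of Mackey functors. This makes the modular fixed points of \cite{BG25} available. It also turns a tamely ramified direction into a free module over the cohomology of the residue field.

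These results fall short of the general question in two ways. We do not reconstruct Artin--Tate \emph{spectra}. We also do not prove Positselski's conjecture for arbitrary fields, where it contains the open Koszulity conjecture for Galois cohomology.

\subsection*{Outline}
In Section~\ref{sec:prelim} we recall the results we use and prove some lemmas on bar constructions of Mackey functors. Section~\ref{sec:bar} contains the proof of Theorem~\ref{thm:koszul}. In Section~\ref{sec:proof} we show that connectivity of the bar construction implies full faithfulness, and deduce Theorem~\ref{thm:main}.

\subsection*{Notation}
The following conventions are in force throughout.
\begin{itemize}
\item $K$ is a field, $m$ is invertible in $K$, and $\Lambda=\Z/m$. The letter $\ell$ denotes a prime divisor of $m$, and $\F=\Z/\ell$.
\item If $\mu_\ell\subseteq K$, then $K(\ell)$ is the maximal pro-$\ell$ extension of $K$ and $G_K(\ell)=\Gal(K(\ell)/K)$. This group acts on $\Z_\ell(1)$ by the cyclotomic character. A closed subgroup with fixed field $E$ is equal to $G_E(\ell)$.
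\item $\DM(K;\Lambda)$ is the presentable stable $\infty$-category of Voevodsky motives \cite{Voe00}. If $K$ is imperfect we pass to its perfect closure. The motive of $\Spec L$ is $\Lambda[L]$, and it is compact.
\item $\MM_{M/K}\subseteq\DM(K;\Lambda)$ is the closure under extensions of the objects $\Lambda[L](i)$, for $L/K$ finite, $L\subseteq M$ and $i\in\Z$.
\item For a finite group $\Gamma$, $\DD(\Gamma)=\DD(\Gamma;\Lambda)$ is the $\infty$-category of additive presheaves of spectra on finitely generated permutation $\Lambda\Gamma$-modules. This is the derived category of cohomological Mackey functors. We write $X(J)$ for the value of $X$ on $\Lambda[\Gamma/J]$.
\item The tensor product on $\DD(\Gamma)$ extends that of permutation modules and has unit $\one$. An object is \emph{connective} if all its values are. Connective objects are generated under colimits by permutation modules, so they are closed under $\otimes$.
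\item A $\Z$-graded object $X$ has component $X_n$ in \emph{weight} $n$. We write $X[1]$ for the suspension and $X\wt{q}$ for the result of raising weights by $q$. A graded object is connective if every component is.
\item \emph{Algebra} means associative, that is $E_1$, algebra.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We use three substantial results. The first is the Beilinson--Lichtenbaum theorem of Voevodsky and Rost \cite{HW}. For a field $L$, \'etale realization gives
\begin{equation}\label{eq:BL}
H^{i}(L,\Lambda(n))\cong
\begin{cases}
H^i(G_L,\mu_m^{\otimes n}) & 0\le i\le n,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
It is a standard consequence that $H^*(G_L(\ell),\F)\cong H^*(G_L,\F)$ when $\mu_\ell\subseteq L$. The second result defines the functor $c^*_{M/K}$.

\begin{theorem}[{\cite[\S0.12, Section 3, Appendices A and D]{Pos11}}]\label{thm:pos}
\'Etale realization gives an equivalence of exact categories $\MM_{M/K}\simeq\FF_{M/K}$. The inclusion of $\MM_{M/K}$ extends to a triangulated functor $D^b(\MM_{M/K})\to\DM(K;\Lambda)$. This functor is full and faithful provided that every map $X\to Y[n]$, with $X,Y\in\MM_{M/K}$ and $n\ge2$, is a composite of maps of degree one between objects of $\MM_{M/K}$.
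\end{theorem}

The third is Efrat's Elementary Type Conjecture, proved in a recent preprint. It is used only in the proof of Corollary~\ref{cor:main}.

\begin{theorem}[{Pstr\k{a}gowski \cite[Theorem 1.3]{Pst}}]\label{thm:etc}
Suppose that $\mu_\ell\subseteq K$ and that $G_K(\ell)$ is finitely generated. Then $G_K(\ell)$, with its cyclotomic character, is obtained by finitely many free pro-$\ell$ products and operations $G\mapsto\Z_\ell(1)\rtimes G$ from groups of the following kinds: the trivial group, $\Z_\ell$, $C_2$, and $G_E(\ell)$ for $E$ a finite extension of $\Q_\ell(\mu_\ell)$.
\end{theorem}

Call a graded algebra $A$ in $\DD(\Gamma)$ \emph{connected} if $A_n=0$ for $n<0$, the unit $\one\to A_0$ is an equivalence, and each $A_n$ is bounded below. Put $\B(A)=\one\otimes_A\one$. Each component of $\B(A)$ is bounded below, since it is a finite extension of objects $A_{n_1}\otimes\cdots\otimes A_{n_s}[s]$ with $n_i>0$.

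We say that $A$ is \emph{Koszul} if $\B(A)$ is connective. If $\Gamma=1$, $\Lambda=\F$ and $A_n$ is a vector space placed in cohomological degree $n$, this is the usual notion. Symmetric monoidal functors which preserve colimits and connective objects preserve Koszul algebras.

\begin{lemma}\label{lem:filt}
Let $A$ be connected, and let $N$ be a graded left $A$-module which vanishes in sufficiently negative weights. Then $(\one\otimes_AN)_n$ has a finite filtration with quotients
$$
\B(A)_{n-q}\otimes N_q,\qquad q\le n.
$$
The term $N_n$ is the first subobject, and the term with least $q$ is the last quotient.
\end{lemma}
\begin{proof}
Filter $N$ by the submodules $N_{\ge q}$. Each successive quotient lies in a single weight, so $A$ acts on it through the augmentation. Now apply $\one\otimes_A-$.
\end{proof}

The next lemma is a derived form of the usual change of rings argument for Koszul algebras \cite[Chapter 2]{PP}.

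\begin{lemma}\label{lem:change}
Let $A\to B$ be a map of connected algebras, and put $Q=B\otimes_A\one$.
\begin{enumerate}[(i)]
\item If $B$ is Koszul and $Q_j$ is connective for $j\le n$, then $\B(A)_n$ is connective.
\item If $A$ is Koszul and $Q_j[1]$ is connective for all $j\ge1$, then $B$ is Koszul.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Q_0=\one$ and $\one\otimes_BQ\simeq\B(A)$. Lemma~\ref{lem:filt} therefore gives a cofiber sequence
$$
E_n\to\B(A)_n\to\B(B)_n
$$
in which $E_n$ is a finite extension of the objects $\B(B)_{n-j}\otimes Q_j$ with $1\le j\le n$. Part (i) follows at once. In (ii), induction on $n$ shows that $E_n[1]$ is connective, and hence so is $\B(B)_n$.
\end{proof}

Now let $\Lambda=\F$, let $\Gamma$ be an $\ell$-group, and let $J\le\Gamma$. The Brauer quotient of a permutation module $P$ is $P^J$ modulo transfers from proper subgroups of $J$. It takes $\F[S]$ to $\F[S^J]$ and is symmetric monoidal. It thus extends to a colimit-preserving symmetric monoidal functor
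$$
\Psi^J:\DD(\Gamma)\to D(\F),
$$
the modular fixed points of \cite{BG25}. This functor factors through restriction to $J$, preserves connective objects, and kills objects induced from proper subgroups of $J$. Also $\Psi^1X=X(1)$.

\begin{lemma}\label{lem:detect}
A connected algebra $A$ in $\DD(\Gamma;\F)$ is Koszul if and only if $\Psi^JA$ is Koszul for every $J\le\Gamma$.
\end{lemma}
\begin{proof}
It is enough to show that a bounded below object $X\ne0$ is connective if all $\Psi^JX$ are. Let $N=\pi_aX$ be its lowest nonzero homotopy Mackey functor, and choose $J$ minimal with $N(J)\neq0$. The functor $\pi_0\Psi^J$ on Mackey functors is the value at $J$ modulo transfers from proper subgroups, because both are right exact and they agree on sums of permutation modules. Hence $\pi_a\Psi^JX=N(J)\ne0$, and $a\ge0$.
\end{proof}

\begin{lemma}\label{lem:fibre}
A finite fiber product over $\F$ of Koszul algebras in $D(\F)$ is Koszul.
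\end{lemma}
\begin{proof}
Represent the factors $A^i$ by connected graded dg algebras. Their augmentation ideals multiply to zero with one another in the fiber product. Its normalized bar complex is therefore the sum of the complexes $\B(A^{i_1})_{+}\otimes\cdots\otimes\B(A^{i_s})_{+}$, over all $s\geq 0$ and all sequences with $i_t\ne i_{t+1}$. Each of these is connective.
\end{proof}

Finally, we attach an algebra to a finite Galois extension $M/K$ with group $\Gamma$. The Galois correspondence gives a colimit-preserving symmetric monoidal functor $c:\DD(\Gamma)\to\DM(K;\Lambda)$ with $c\Lambda[\Gamma/J]=\Lambda[M^J]$. As $\Z$ is the free $E_1$-group on one generator, $c$ extends to a monoidal functor on graded objects taking $P\wt{q}$ to $c(P)(-q)$. Let $N$ be its right adjoint, so that
$$
N(X)_q(J)=\operatorname{map}(\Lambda[M^J],X(q)).
$$
Then $R=R(M/K)=N(\Lambda)$ is a graded algebra, and it is connected by \eqref{eq:BL}. The functor $N$ preserves colimits and takes values in left $R$-modules. Permutation modules are dualizable, so the projection formula shows that $N(c(P)(-q))$ is the free module $R\otimes P\wt{q}$.

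\section{Comparing bar constructions}\label{sec:bar}

In this section $\Lambda=\F$, we fix a primitive $\ell$-th root of unity in $K$, and $G=G_K(\ell)$. Let $\Gamma=\Gal(M/K)$ be a finite quotient of $G$, and write $G_J$ for the preimage of $J\le\Gamma$. The groups $H^n(G_J,\F)$ form a cohomological Mackey functor $\underline H^n$ under restriction and corestriction. Set
$$
h(G,\Gamma)_n=\underline H^n[-n].
$$

The graded objects $X$ for which every $X_n[n]$ is connective form the connective part of a t-structure compatible with $\otimes$. We call it the \emph{diagonal} t-structure. Algebras in its heart are ordinary graded Green functors. In particular, the cup product makes $h=h(G,\Gamma)$ a connected algebra, and maps of graded Green functors give maps of algebras.

\begin{lemma}\label{lem:tau}
The algebra $R(M/K)$ is Koszul if and only if $h$ is. Likewise, $\Psi^JR(M/K)$ is Koszul if and only if $\Psi^Jh$ is.
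\end{lemma}
\begin{proof}
By \eqref{eq:BL}, $R$ is connective for the diagonal t-structure and its truncation is $h$. This gives an algebra map $R\to h$. The root of unity defines a class $\tau\in H^0(K,\F(1))$. By \eqref{eq:BL} again, multiplication by $\tau$ gives a cofiber sequence of right $R$-modules
$$
R\wt{1}\to R\to h.
$$
Thus $h\otimes_R\one$ is $\one$ in weight $0$, is $\one[1]$ in weight $1$, and vanishes otherwise. Both parts of Lemma~\ref{lem:change} apply, and they still apply after $\Psi^J$.
\end{proof}

We now take the four cases of Theorem~\ref{thm:koszul} in order. In cohomological dimension two, modular fixed points remove everything except the classical Koszul condition.

\begin{proposition}\label{prop:cd2}
Suppose that $\cd G\le2$, and let $U=\ker(G\to\Gamma)$. If $H^*(U,\F)$ is Koszul, then so is $h(G,\Gamma)$.
\end{proposition}
\begin{proof}
We check the criterion of Lemma~\ref{lem:detect}. For $J=1$ it is the hypothesis, so let $J\neq 1$.

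Choose a resolution $I^\bullet$ of $\F$ of length at most two by injective discrete $\F[G]$-modules. For $n\ge2$, \eqref{eq:BL} identifies $R_n$ with the presheaf
$$
P\mapsto\Hom_G(P,I^\bullet)=\Hom_\Gamma(P,(I^\bullet)^U).
$$
Each $(I^i)^U$ is an injective $\F\Gamma$-module, hence free. So $R_n$ is a finite extension of shifted sums of copies of $\F[\Gamma]$, and $\Psi^JR_n=0$.

The algebra $\Psi^JR$ is therefore concentrated in weights $0$ and $1$, and
$$
\B(\Psi^JR)_n\simeq(\Psi^JR_1[1])^{\otimes n}.
$$
This is connective because $R_1[1]$ is. By Lemma~\ref{lem:tau}, $\Psi^Jh$ is Koszul.
\end{proof}

\begin{proposition}\label{prop:real}
If $G=C_2$, then $h(G,\Gamma)$ is Koszul.
\end{proposition}
\begin{proof}
Let $A$ be the free algebra on $\one[-1]\wt{1}$. It is Koszul, since $\B(A)=\one\oplus\one\wt{1}$. The generator $\rho$ of $H^1(C_2,\F)$ gives a map $A\to h$, and $Q=h\otimes_A\one$ is the cofiber of multiplication by $\rho$.

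For $\Gamma=1$ and for $\Gamma=C_2$, the map $\rho:\underline H^{n-1}\to\underline H^n$ is surjective when $n=1$ and bijective when $n\ge2$. Hence $Q_1$ is connective and $Q_n=0$ for $n\ge2$. Apply Lemma~\ref{lem:change}(ii).
\end{proof}

The next case is the one which raises the cohomological dimension. We allow the extension $M/K$ to be ramified in an arbitrary way.

\begin{proposition}\label{prop:tame}
Suppose that $G=Z\rtimes G_1$ with $Z=\Z_\ell(1)$. Let $\bar Z$ be the image of $Z$ in $\Gamma$, and put $\Gamma_1=\Gamma/\bar Z$. If $h(G_1,\Gamma_1)$ is Koszul, then so is $h(G,\Gamma)$.
\end{proposition}
\begin{proof}
For $J\le\Gamma$, let $\bar J$ be its image in $\Gamma_1$ and let $U_J\le G_1$ be the preimage of $\bar J$. Put $Z_J=Z\cap G_J$, a group which depends only on $J\cap\bar Z$. There is an extension
\begin{equation}\label{eq:ext}
1\to Z_J\to G_J\to U_J\to1.
\end{equation}

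We first show that \eqref{eq:ext} splits. Its pushout along $Z_J\to Z$ is $Z\rtimes U_J$. The inclusion $Z_J\to Z$ is multiplication by a power of $\ell$ on $\Z_\ell(1)$, so the class of \eqref{eq:ext} is a torsion element of the continuous cohomology group $H^2(U_J,\Z_\ell(1))$. As a closed subgroup of $G$, the group $U_J$ is the maximal pro-$\ell$ Galois group of a field. Kummer theory then says that $H^1(U_J,\Z_\ell(1))\to H^1(U_J,\mu_\ell)$ is onto. Hence $H^2(U_J,\Z_\ell(1))$ is torsion-free, and the class vanishes.

The two-row Hochschild--Serre spectral sequence of \eqref{eq:ext} therefore degenerates. Inflation $H^*(U_J,\F)\to H^*(G_J,\F)$ is injective, and its cokernel is the free right $H^*(U_J,\F)$-module on its degree one part $H^1(Z_J,\F)$.

We now promote this to a statement in $\DD(\Gamma)$. Inflation of permutation modules extends to a colimit-preserving symmetric monoidal functor $\infl:\DD(\Gamma_1)\to\DD(\Gamma)$. It satisfies $(\infl X)(J)\simeq X(\bar J)$, as one checks on permutation modules. In particular it is t-exact, and $A=\infl h(G_1,\Gamma_1)$ is Koszul. Its right adjoint restricts a Mackey functor to the subgroups containing $\bar Z$. On these subgroups, inflation in cohomology is a map of Green functors. By adjunction we obtain an algebra map $A\to h=h(G,\Gamma)$, whose value at each $J$ is the inflation map above.

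Let $h/A$ be its cofiber. This is a right $A$-module whose lowest component is $V[-1]$ in weight $1$, where $V$ is a Mackey functor with $V(J)=H^1(Z_J,\F)$. We claim that the natural map
\begin{equation}\label{eq:free}
V[-1]\wt{1}\otimes A\to h/A
\end{equation}
is an equivalence.

For $X\in\DD(\Gamma_1)$ consider the pairing
\begin{equation}\label{eq:pair}
V(J)\otimes_\F(\infl X)(J)\to(V\otimes\infl X)(J).
\end{equation}
If $X=\F[S]$ for a finite $\Gamma_1$-set $S$, this is the sum of the restriction maps $V(J)\to V(J_s)$, where $s$ runs over representatives for the $J$-orbits of $S$ and $J_s$ is the stabilizer. Since $\bar Z$ acts trivially on $S$, we have $J_s\cap\bar Z=J\cap\bar Z$. Thus $Z_{J_s}=Z_J$, and each restriction is an isomorphism. Both sides of \eqref{eq:pair} preserve colimits in $X$, so \eqref{eq:pair} is always an equivalence. The value of \eqref{eq:free} at $J$ is consequently the cup product map
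$$
H^1(Z_J,\F)\otimes H^{*-1}(U_J,\F)\to H^*(G_J,\F)/H^*(U_J,\F),
$$
which we have seen is bijective. This proves the claim.

It follows that $Q=h\otimes_A\one$ has $Q_1=V[-1]$ and $Q_j=0$ for $j\ge2$. Lemma~\ref{lem:change}(ii) shows that $h$ is Koszul.
\end{proof}

\begin{proposition}\label{prop:free}
Suppose that $G=G_1*G_2$, and let $\Gamma_i$ be the image of $G_i$ in $\Gamma$. If $h(G_1,\Gamma_1)$ and $h(G_2,\Gamma_2)$ are Koszul, then so is $h(G,\Gamma)$.
\end{proposition}
\begin{proof}
Write $h=h(G,\Gamma)$. Restriction in cohomology gives maps of Green functors from $h$ to $\operatorname{Coind}_{\Gamma_i}^\Gamma h(G_i,\Gamma_i)$. Let $B$ be the connected algebra with augmentation ideal
$$
B_+=\prod_{i=1,2}\operatorname{Coind}_{\Gamma_i}^\Gamma h(G_i,\Gamma_i)_+ .
$$
We obtain an algebra map $h\to B$.

First we show that $B$ is Koszul. After restriction to $J\le\Gamma$, the ideal $B_+$ is a product indexed by the $J$-orbits of $\Gamma/\Gamma_1\amalg\Gamma/\Gamma_2$. The factors belonging to nontrivial orbits are induced from proper subgroups, so $\Psi^J$ kills them. A fixed coset $x\Gamma_i$ contributes the augmentation ideal of $\Psi^{x^{-1}Jx}h(G_i,\Gamma_i)$. Thus $\Psi^JB$ is a fiber product of Koszul algebras, and Lemmas~\ref{lem:fibre} and~\ref{lem:detect} apply.

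Next we compare $h$ with $B$. By the Kurosh theorem for open subgroups, $G_J$ is the free product of a free pro-$\ell$ group and the groups $G_J\cap xG_ix^{-1}$, with one for each double coset in $G_J\backslash G/G_i=J\backslash\Gamma/\Gamma_i$. Hence
$$
H^n(G_J,\F)\to\prod_{i,x}H^n(G_J\cap xG_ix^{-1},\F)
$$
is surjective for $n=1$ and bijective for $n\ge2$; see \cite[\S\S4.1--4.2]{NSW}. The fiber of $h\to B$ is therefore $W[-1]\wt{1}$ for a Mackey functor $W$.

Since this fiber lies in one weight, $h$ acts on it through the augmentation. Tensoring the fiber sequence with $\one$ over $h$, we find that $Q=B\otimes_h\one$ satisfies
$$
Q_j\simeq W\otimes\B(h)_{j-1}\qquad(j\ge1).
$$
If $\B(h)$ is connective in weights less than $n$, then $Q$ is connective in weights at most $n$. Lemma~\ref{lem:change}(i) then shows that $\B(h)_n$ is connective. We conclude by induction on $n$.
\end{proof}

Propositions~\ref{prop:cd2}, \ref{prop:real}, \ref{prop:tame} and~\ref{prop:free} together prove Theorem~\ref{thm:koszul}.

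\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to pass from bar constructions to the embedding theorem. We return to general coefficients $\Lambda=\Z/m$.

\begin{proposition}\label{prop:efface}
Let $M/K$ be a finite Galois extension. If $R(M/K)$ is Koszul, then $c^*_{M/K}$ is full and faithful.
\end{proposition}
\begin{proof}
Write $\MM=\MM_{M/K}$ and $R=R(M/K)$, and fix $Y\in\MM$. Choose $q_0$ such that $N(Y)$ vanishes in weights less than $q_0$. We construct maps
$$
Y=Y_{q_0}\to Y_{q_0+1}\to\cdots
$$
with two properties.
\begin{enumerate}[(a)]
\item The cofiber of $Y_q\to Y_{q+1}$ is $c(P_q)(-q)$, where $P_q$ is a possibly infinite sum of permutation modules.
\item $N(Y_q)_j$ is connective for $j<q$.
\end{enumerate}

Suppose that $Y_q$ has been constructed. By (a), $N(Y_q)$ is a finite extension of free modules $R\otimes P\wt{j}$ with $P$ connective, so $\one\otimes_RN(Y_q)$ is connective. By Lemma~\ref{lem:filt}, the cofiber of
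$$
N(Y_q)_q\to(\one\otimes_RN(Y_q))_q
$$
is a finite extension of the objects $\B(R)_{q-j}\otimes N(Y_q)_j$ with $j<q$. These are connective by (b) and the hypothesis on $R$. Thus $N(Y_q)_q$ has no homotopy below degree $-1$.

Choose a sum of permutation modules $P_q$ and a map $P_q[-1]\to N(Y_q)_q$ which is surjective on $\pi_{-1}$. Let $Y_{q+1}$ be the cofiber of the adjoint map $c(P_q)(-q)[-1]\to Y_q$. This does not change $N$ in weights less than $q$. In weight $q$ it replaces $N(Y_q)_q$ by the cofiber of the chosen map, which is connective. The construction is complete.

Now let $f:X\to Y[n]$ with $X\in\MM$ and $n\ge2$. For large $q$, the object $X$ is a finite extension of motives $\Lambda[L](-j)$ with $j<q$. Then (b) gives $\Hom(X,Y_q[n])=0$.

The object $Y_q$ is built from $Y$ by attaching the compact cells $\Lambda[L](-j)$, so it is the filtered colimit of its finite subcomplexes relative to $Y$. As $X$ is compact, $f$ vanishes in $Y'[n]$ for one such subcomplex $Y'$. The cofiber $Y'/Y$ lies in $\MM$, and $f$ factors as
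$$
X\to(Y'/Y)[n-1]\to Y[n].
$$
By induction on $n$, the map $f$ is a composite of maps of degree one. Theorem~\ref{thm:pos} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $M/K$ be a Galois extension containing $\mu_\ell$ for every $\ell\mid m$. Suppose that $G_L(\ell)$ is equivariantly Koszul for every $\ell\mid m$ and every finite subextension $L$ containing $\mu_\ell$. Then $c^*_{M/K}$ is full and faithful.
\end{proposition}
\begin{proof}
Any two objects of $\MM_{M/K}$ lie in $\MM_{M'/K}$ for a finite Galois subextension $M'$ containing all the $\mu_\ell$. By the criterion of Theorem~\ref{thm:pos}, which is what Proposition~\ref{prop:efface} verifies, we may assume that $M/K$ is finite, with group $\Gamma$. We must show that $R=R(M/K)$ is Koszul.

By Nakayama's lemma, a bounded below object of $\DD(\Gamma;\Lambda)$ is connective if its base change to $\Z/\ell$ is connective for each $\ell\mid m$. Base change is monoidal. It takes $R$ to the corresponding algebra with $\Z/\ell$ coefficients, because the motives $\Lambda[L]$ are compact. So we may assume that $\Lambda=\F$.

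Let $S\le\Gamma$ be a Sylow $\ell$-subgroup and put $L=M^S$. The unit is a summand of $\F[\Gamma/S]$, so restriction to $S$ detects connectivity. Restriction is monoidal and takes $R$ to $R(M/L)$. The degree of $L(\mu_\ell)/L$ divides both $\ell-1$ and $|S|$, so $\mu_\ell\subseteq L$. By hypothesis $h(G_L(\ell),S)$ is Koszul, and so $R(M/L)$ is Koszul by Lemma~\ref{lem:tau}.
\end{proof}

\begin{corollary}[Theorem~\ref{thm:main}]\label{cor:main}
Let $M/K$ be a Galois extension containing $\mu_\ell$ for every $\ell\mid m$. If $L^\times/L^{\times m}$ is finite for every finite subextension $L$, then $c^*_{M/K}$ is full and faithful. In particular, this holds for $M=K^{\mathrm{sep}}$ when $G_K$ is topologically finitely generated.
\end{corollary}
\begin{proof}
Let $L$ be a finite subextension containing $\mu_\ell$. By Kummer theory $H^1(G_L(\ell),\F)$ is finite, so $G_L(\ell)$ is finitely generated and Theorem~\ref{thm:etc} applies. Every group occurring in the resulting construction embeds as a closed subgroup of $G_L(\ell)$, compatibly with the cyclotomic character. Each is therefore the maximal pro-$\ell$ Galois group of a field, and we may use Theorem~\ref{thm:koszul} at every step.

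The trivial group, $\Z_\ell$ and the groups $G_E(\ell)$ have cohomological dimension at most two. Their open subgroups have Koszul cohomology: this is clear for the first two, and for local fields it is proved in \cite{Pos14}. So these groups fall under case (i), while $C_2$ is case (ii). Cases (iii) and (iv) show by induction that $G_L(\ell)$ is equivariantly Koszul. Now apply Proposition~\ref{prop:reduce}.

If $G_K$ is finitely generated, then so are its open subgroups, and $L^\times/L^{\times m}=H^1(G_L,\mu_m)$ is finite for every finite separable $L/K$. Finally, the image of a full and faithful triangulated functor is triangulated, so here it is the triangulated subcategory generated by the objects $\Lambda[L](i)$.
\end{proof}

The next consequence does not depend on Theorem~\ref{thm:etc}. It includes fields with infinitely many power classes.

\begin{corollary}
Let $k$ be a finite, local, real closed or algebraically closed field, or a global field with no real place. Let $m$ be invertible in $k$, and put $K=k((t_1))\cdots((t_d))$. Then $c^*_{M/K}$ is full and faithful for every Galois extension $M/K$ containing $\mu_\ell$ for each prime $\ell\mid m$.
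\end{corollary}
\begin{proof}
Let $L/K$ be a finite extension containing $\mu_\ell$. If $d>0$, then $L$ is complete for a discrete valuation whose residue field $\bar L$ has characteristic different from $\ell$. Hence $G_L(\ell)=\Z_\ell(1)\rtimes G_{\bar L}(\ell)$, where $\bar L$ is finite over $k((t_1))\cdots((t_{d-1}))$. By Theorem~\ref{thm:koszul}(iii) and induction, it suffices to treat $d=0$.

In that case $G_L(\ell)$ is either $C_2$ or a group of cohomological dimension at most two. The Galois cohomology of local and global fields is Koszul \cite{Pos14}, and the same is evident for finite and algebraically closed fields. So case (i) or case (ii) of Theorem~\ref{thm:koszul} applies, and Proposition~\ref{prop:reduce} gives the result.
\end{proof}

\end{document}
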